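\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\unif}{\mathrm{Unif}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\title{Sharp asymptotics for the truncated Gaussian pivot\\ in selective inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how complex an affine selection procedure can be before the truncated Gaussian pivot fails under non-Gaussian errors. Suppose there are $|\cS|$ models, each defined by at most $r$ inequalities. If every observation has influence $O(n^{-1/2})$, the pivot is asymptotically uniform for $\log(r|\cS|)=o(n)$, given either a condition on the truncation interval or an error density that is positive on an interval. The theorem of Tian and Taylor requires $\log(r|\cS|)=o(n^{1/8})$. For smooth light-tailed errors we remove all conditions on the inequalities and on the truncation interval: for every affine selection procedure with unit contrasts $\eta$, the error of the pivot is at most $C\max\|\eta\|_\infty\log(2|\cS|)$. The range $o(n)$ cannot be enlarged, and the order of the last bound is attained for every non-Gaussian error law. We apply the results to the LASSO and to the covariance test. The proofs use Stein's method and an entropy inequality for convex partitions.
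\end{abstract}

\section{Introduction}

\emph{Selective inference} concerns hypotheses that were chosen by looking at the data. In the standard example we observe $y\in\R^n$ and a fixed design $X\in\R^{n\times p}$. The LASSO picks a set $E$ of variables, and we test the coefficient $\beta_{j,E}$ of variable $j$ in the best linear approximation of $\Ee y$ by $X_E$. When the selection event is a polyhedron and the errors are Gaussian, \citet{lee} and \citet{spacings} obtain an exactly uniform pivot from a truncated Gaussian distribution function.

\citet{tt} showed that this pivot can remain valid for non-Gaussian errors in high dimensions. Suppose the procedure chooses among $|\cS|$ models, each described by at most $r$ inequalities, and let $M$ bound the influence of one observation on the contrast and on the truncation limits. They assume that the truncation interval has length at least $\delta$ and an endpoint within $1/\delta$ of the origin, with high probability under both the true law and its Gaussian counterpart. Their main theorem gives convergence to $\unif(0,1)$ if
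\begin{equation}\label{eq:old}
nM^3\,\delta^{-6}\,\{\log(r|\cS|)\}^4\to0 .
\end{equation}
For a unit contrast $M\ge n^{-1/2}$, so this forces $\log(r|\cS|)=o(n^{1/8})$.

We improve this theorem in two ways. First, with the same moment assumption, and with the assumption on the interval made only under the true law, we replace \eqref{eq:old} by
\begin{equation}\label{eq:new}
nM^3\Big\{\sqrt{\log(r|\cS|)}+\delta^{-1}\log r\Big\}\to0 .
\end{equation}
If $M=O(n^{-1/2})$ and the errors have a density that is positive on an interval, then $\log(r|\cS|)=o(n)$ suffices by itself.

Second, $M$ is infinite as soon as one constraint is orthogonal to the contrast, as happens for the inactive variables of the LASSO. For smooth light-tailed errors we dispense with both $M$ and $\delta$. For \emph{every} affine selection procedure with unit contrasts $\eta(\E)$, the Kolmogorov distance of the pivot from $\unif(0,1)$ is at most
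\begin{equation}\label{eq:headline}
C\,\max_{\E\in\cS}\|\eta(\E)\|_\infty\,\log(2|\cS|).
\end{equation}
Thus selection multiplies the usual Berry--Esseen bound by at most the logarithm of the number of models. This order is attained for every non-Gaussian error law.

\subsection{Related works}

The closest work is \citet{tt}, whose framework, influence $M$ and two examples we adopt. \citet{trtw} prove uniform validity of the pivot for fixed $p$, and give a high-dimensional example in which it fails. \citet{jt} treat survey-weighted generalized linear models of growing dimension through Gaussian approximation. \citet{tt2} and \citet{pan} prove conditional limit theorems for randomized selection, the latter by Stein-type bounds. We use no randomization.

One could try to improve \eqref{eq:old} with a high-dimensional central limit theorem. For bounded summands and $p$ coordinates, the error of Gaussian approximation over rectangles is now known to be of order $n^{-1/2}(\log p)^{3/2}$ in the worst case, up to a logarithm of $n$ \citep{cckk,al}. That route therefore ends near $\log p=n^{1/3}$. Our results reach $n^{1/2}$ and $n$, because we never approximate the probability of selecting a model.

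The Stein equation, Stein kernels and the resampling of one coordinate are standard tools \citep{stein,chat08}. Lemma~\ref{lem:partition} is related in spirit to the convex influences of \citet{dns}, which are second-order Hermite coefficients of a symmetric convex set in Gaussian space.

\subsection{Organization of the paper}

Section~\ref{sec:affine} defines the procedures and the pivot. Section~\ref{sec:main} states the theorems, and Section~\ref{sec:examples} applies them to the LASSO and the covariance test. The theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:discussion} lists what remains open. The appendices prove two technical lemmas and the corollaries.

\section{Affine selection procedures and their pivot}\label{sec:affine}

Let $y=\mu+\Sigma^{1/2}\eps$, where $\Sigma$ is a known positive diagonal matrix and $\eps_1,\dots,\eps_n$ are independent with mean $0$ and variance $1$. Affine inequalities in $y$ are affine inequalities in $\eps$, and rescaling the contrast does not change the pivot. We therefore express everything in terms of $\eps$ and take contrasts of unit length. Comparisons with \citet{tt} are made in this normalization.

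\begin{definition}[Affine selection procedure]
A Borel map $\E^*$ from $\R^n$ to a finite set $\cS$ is an affine selection procedure if there are polyhedra $K_\E=\{z:A(\E)z\le b(\E)\}$ such that
\[
\operatorname{int}K_\E\subseteq\{z:\E^*(z)=\E\}\subseteq K_\E,\qquad \E\in\cS .
\]
\end{definition}

Ties may thus be broken in any way. We assume that no row of $A(\E)$ is zero, and let $r\ge2$ be an upper bound for the number of rows. Each model comes with a unit vector $\eta(\E)$.

\subsection{Notations}

Fix a model and drop it from the notation. Put $\alpha=A\eta$ and
\[
\ell_j(z)=\eta^Tz+\frac{b_j-(Az)_j}{\alpha_j}\quad(\alpha_j\ne0),\qquad
L(z)=\max_{\alpha_j<0}\ell_j(z),\qquad U(z)=\min_{\alpha_j>0}\ell_j(z),
\]
where $\max\emptyset=-\infty$ and $\min\emptyset=\infty$. These functions are constant in the direction $\eta$. For $z\in K$, the chord of $K$ through $z$ in that direction consists of the points whose $\eta$-coordinate lies between $L(z)$ and $U(z)$. With $\Phi$ and $\phi$ the standard normal distribution function and density, define
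\[
F(z)=\frac{\Phi(\eta^Tz)-\Phi(L(z))}{\Phi(U(z))-\Phi(L(z))},\qquad z\in K,
\]
and set $F(z)=0$ if $L(z)=U(z)$. In probability statements, $\E^*$ means $\E^*(\eps)$, $T$ means $\eta(\E^*)^T\eps$, and $L,U,F$ are evaluated at $\eps$ for the selected model.

\subsection{The error of the pivot}

For Gaussian errors, $F$ is exactly $\unif(0,1)$ given $\E^*$ \citep{lee}. In general we measure its error by
\[
\Delta=\sum_{\E\in\cS}\Pp(\E^*=\E)\sup_{0<t<1}\big|\Pp(F\le t\mid\E^*=\E)-t\big| .
\]
This is the conditional Kolmogorov distance, averaged over the selected model. It dominates the unconditional distance. In particular, if $\Delta\to0$, then both $F$ and the two-sided pivot $2\min(F,1-F)$ converge to $\unif(0,1)$.

\section{Asymptotics with non-Gaussian errors}\label{sec:main}

All limits are taken as $n\to\infty$. The procedure depends on $n$, though we suppress this.

\subsection{Procedures with small influence}

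Following \citet{tt}, define
\[
M=\max_{\E\in\cS}\Big\{\|\eta(\E)\|_\infty+\max_{j,i}\frac{|A(\E)_{ji}|}{|\alpha_j(\E)|}\Big\},
\]
with $M=\infty$ if some $\alpha_j(\E)$ vanishes. Put
\[
\kappa=nM^3,\qquad \Lambda=\kappa\sqrt{\log(r|\cS|)} .
\]
When $M=O(n^{-1/2})$, $\kappa$ is of order $n^{-1/2}$, and $\Lambda\to0$ means $\log(r|\cS|)=o(n)$.

\begin{theorem}[Convergence of the pivot]\label{thm:general}
Suppose that $\Ee|\eps_i|^3\le\gamma$ for a constant $\gamma$, and that $\Lambda\to0$. Then $\Delta\to0$ under either of the following conditions.
\begin{enumerate}
\item[(a)] $\min(T-L,U-T)/\kappa\to\infty$ in probability.
\item[(b)] For some $\delta=\delta_n\in(0,1]$ with $\kappa\,\delta^{-1}\log r\to0$,
\[
\Pp(U-L<\delta)\to0,\qquad \Pp\big(\min(|L|,|U|)>1/\delta\big)\to0 .
\]
\end{enumerate}
If $(U-L)/\kappa\to\infty$ in probability, then (a) is also necessary for $F$ to converge to $\unif(0,1)$.
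\end{theorem}

Part (b) is the statement announced in \eqref{eq:new}, and it contains Theorem~3 of \citet{tt}. Condition (a) guards against lattice effects. For continuous errors it can be dropped, along with the third moment.

\begin{theorem}[Continuous errors]\label{thm:density}
Let the $\eps_i$ have a common fixed density, which is positive on an interval (possibly unbounded) and zero outside it. If $M=O(n^{-1/2})$ and $\log(r|\cS|)=o(n)$, then $\Delta\to0$.
\end{theorem}

\subsection{Arbitrary affine procedures}

To remove $M$ as well, we ask for some smoothness.

\begin{assumption}\label{A:smooth}
The $\eps_i$ have a common positive, absolutely continuous density $f$. There are a log-concave density $f_0$ and constants $a>0$ and $Q\ge1$ such that
\[
f_0/Q\le f\le Qf_0,\qquad \int e^{a|f'/f|}f<\infty .
\]
\end{assumption}

Examples are the standardized logistic, Laplace and Gumbel laws, and finite mixtures of normal laws. Write $H(\E^*)\le\log|\cS|$ for the Shannon entropy of the selected model.

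\begin{theorem}[Berry--Esseen bound after selection]\label{thm:smooth}
Under Assumption~\ref{A:smooth} there is a constant $C$, depending only on $f$, such that for every $n$, every affine selection procedure and every $m>0$,
\begin{equation}\label{eq:smooth}
\Delta\le C\,m\,\{H(\E^*)+\log r\}+\Pp\big(\|\eta(\E^*)\|_\infty>m\big).
\end{equation}
Moreover, $\Delta\le C\max_\E\|\eta(\E)\|_\infty\log(2|\cS|)$.
\end{theorem}

\subsection{Sharpness}

\begin{theorem}[Lower bounds]\label{thm:lower}
Let the errors be identically distributed.
\begin{enumerate}
\item[(i)] For every non-Gaussian error law with a finite third moment there are $c,k_0>0$ with the following property. For all integers $k_0\le k\le\sqrt n$, some procedure has $|\cS|=2^k$, $\|\eta(\E)\|_\infty=n^{-1/2}$ for all $\E$, and $\Delta\ge ck/\sqrt n$.
\item[(ii)] For Rademacher errors and every $c\in(0,1)$, there are procedures with $M=O(n^{-1/2})$ and $\log(r|\cS|)\le cn$ that satisfy condition (a) of Theorem~\ref{thm:general}, but for which $F\to0$ in probability.
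\item[(iii)] For Rademacher errors and every $c>0$, Theorem~\ref{thm:general}(b) becomes false if $\kappa\delta^{-1}\log r\to0$ is weakened to $\kappa\delta^{-1}\log r\le c$.
\item[(iv)] For uniform errors there are procedures with $\|\eta(\E)\|_\infty=n^{-1/2}$ and $H(\E^*)+\log r=O(\log n)$ for which $F\to0$ in probability.
\end{enumerate}
\end{theorem}

Part (i) shows that \eqref{eq:headline} has the right order. For a non-Gaussian law satisfying Assumption~\ref{A:smooth} and contrasts with entries $O(n^{-1/2})$, validity of all affine procedures therefore holds exactly in the range $\log|\cS|=o(\sqrt n)$. Parts (ii) and (iii) show that the powers of $\log(r|\cS|)$ and of $\delta$ in Theorem~\ref{thm:general} are optimal. Part (iv) shows that \eqref{eq:smooth} needs some smoothness of the density.

\section{Examples}\label{sec:examples}

In both examples the columns $x_1,\dots,x_p$ of $X$ have unit length, $p\ge2$, and
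\[
B=\max_{i,j}|X_{ij}|,\qquad \rho=\max_{j\ne k}|x_j^Tx_k| .
\]
The two corollaries are proved in Appendix~\ref{app:examples}.

\subsection{Inference for the LASSO with a growing active set}

Let $y=\mu+\sigma\eps$, with $\mu$ arbitrary, and let the columns of $X$ be in general position. For a fixed $\lambda>0$, let $E$ and $z_E$ be the support and the signs of the minimizer of $\frac12\|y-X\beta\|_2^2+\lambda\|\beta\|_1$. The selected model is $(E,z_E)$. To test $\beta_{j,E}$, where $j\in E$ is any function of the model, we take $\eta$ proportional to $X_E(X_E^TX_E)^{-1}e_j$. If $E$ is empty, we set $\eta=x_1$.

\begin{corollary}\label{cor:lasso}
Let $k=\Ee|E|$. Under Assumption~\ref{A:smooth}, for every $m>0$,
\[
\Delta\le Cm(1+k)\log p+\Pp\big(\|\eta(\E^*)\|_\infty>m\big).
\]
In particular, $\Delta\le CB(1+k)\log p+2\rho k$.
\end{corollary}

A typical design with random signs has $B=n^{-1/2}$ and $\rho=O(\sqrt{\log p/n})$. The pivot is then valid whenever $(1+k)\log p=o(\sqrt n)$. No linear model, bound on the signal or special choice of $\lambda$ is needed. Lemma~4 of \citet{tt} is stated for sub-Gaussian errors, which need not be smooth, but it requires a bounded active set and $\log p=o(n^{1/14})$.

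\subsection{Covariance test in generalized linear models}

Under the global null of a generalized linear model, the $y_i$ are independent with a common known law. Let $\eps$ be the standardized response and let $v_1,\dots,v_{2p}$ be the vectors $\pm x_j$. The covariance test \citep{covtest} selects an index $k^*$ maximizing $v_k^T\eps$. The form considered by \citet{tt} uses
\[
\lambda_1=v_{k^*}^T\eps,\qquad
\lambda_2=\max_{k\ne k^*}\frac{v_k^T\eps-(v_k^Tv_{k^*})\lambda_1}{1-v_k^Tv_{k^*}} .
\]

\begin{corollary}\label{cor:cov}
Let the $\eps_i$ have a common fixed law with a finite third moment. Suppose $B=O(n^{-1/2})$ and $\rho$ is bounded away from $1$. If $\log p=o(n)$, then
\[
\frac{1-\Phi(\lambda_1)}{1-\Phi(\lambda_2)}\overset{d}{\to}\unif(0,1).
\]
For logistic regression and every $c\in(0,1/20)$, this fails for some designs with $B=n^{-1/2}$, $\rho\le1/2$ and $p=\lfloor e^{cn}\rfloor$.
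\end{corollary}

By comparison, Corollary~2 of \citet{tt} requires $\log p=o(n^{1/14})$.

\section{Proof of the theorems}\label{sec:proofs}

The letter $C$ denotes constants that may change from line to line. They depend only on $\gamma$ in Section~\ref{sec:pf1}, and only on $f$ in Section~\ref{sec:pf3}.

\subsection{The Stein equation for the pivot}

Choose a level $t=t_\E\in(0,1)$ for each model, and put $c_\E(z)=\one\{F(z)\le t\}-t$ on $K_\E$. To bound $\Delta$ it suffices to bound
\begin{equation}\label{eq:target}
\sum_{\E}\big|\Ee[c_\E(\eps)\one\{\E^*=\E\}]\big|
\end{equation}
uniformly in these choices. Fix a model, write $x=\eta^Tz$, and define
\begin{equation}\label{eq:g}
g(z)=\frac{\one_K(z)}{\phi(x)}\min\Big\{(1-t)\big[\Phi(x)-\Phi(L(z))\big],\ t\big[\Phi(U(z))-\Phi(x)\big]\Big\}.
\end{equation}
Since $g\le\{1-\Phi(|x|)\}/\phi(x)$, the usual bounds on the Mills ratio give
\begin{equation}\label{eq:mills}
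0\le g\le2,\qquad |x|g\le1 .
\end{equation}
The first term attains the minimum in \eqref{eq:g} exactly when $F\le t$, and $g$ vanishes at the finite ends of each chord. Hence $g$ is Lipschitz on every line parallel to $\eta$, and almost everywhere on such a line
\begin{equation}\label{eq:stein}
\partial_\eta g-xg=c\,\one_K .
\end{equation}

Now suppose $M<\infty$. Let $W(\E)$ consist of $\eta$ and the gradients $\nabla\ell_j$. These are at most $r+1$ vectors with entries bounded by $M$, and $\eta^T\nabla\ell_j=0$. Also, $g(z)>0$ implies $z\in\operatorname{int}K$.

For $z\in K$, let $\ell$ be one of the $\ell_j$ that attains $L(z)$ if $F(z)\le t$, and one that attains $U(z)$ otherwise. If the limit in question is infinite, let $\ell$ be that infinite constant. Define
\[
\beta_z(z')=c(z)\,\frac{\Phi(\eta^Tz')-\Phi(\ell(z'))}{\phi(\eta^Tz')},\qquad D(z)=\nabla\beta_z(z).
\]
This smooth function touches $g$ from above: $\beta_z(z)=g(z)$, and $g\le\max(\beta_z,0)$ on $\R^n$. We set $D=0$ outside $K$. The next two lemmas are proved in Appendix~\ref{app:lemmas}.

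\begin{lemma}\label{lem:g}
Suppose $M<\infty$. Then $g$ is $4M$-Lipschitz in each coordinate. For $z\in K$,
\[
D(z)=a_1\eta+a_2\nabla\ell\ \text{ with }|a_1|,|a_2|\le2,\qquad \eta^TD(z)=c(z)+xg(z).
\]
If moreover $M|h|(1+|x|)\le1$, then
\[
\beta_z(z+he_i)\le g(z)+hD_i(z)+CM^2h^2(1+|x|).
\]
\end{lemma}

\begin{lemma}\label{lem:max}
Let $\xi_1,\dots,\xi_n$ be independent, let $u_1,\dots,u_N\in[-1,1]^n$, and let $1\le q\le2$. Then
\[
\Ee\max_{j\le N}\Big|\sum_iu_{ji}(\xi_i-\Ee\xi_i)\Big|\le5(\log2N)^{1-1/q}\Big(\sum_i\Ee|\xi_i|^q\Big)^{1/q}.
\]
\end{lemma}

We will also use the elementary bound
\begin{equation}\label{eq:window}
e^{-1}\le\phi(x')/\phi(x)\le e\qquad\text{when }|x'-x|\le1/(1+|x|).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:general}}\label{sec:pf1}

Let $\xi_i$ be a function of $\eps_i$ with $|\xi_i|\le1+\eps_i^2$. Lemma~\ref{lem:max} with $q=3/2$ gives
\begin{equation}\label{eq:max}
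\Ee\max_u\Big|\sum_iu_i(\xi_i-\Ee\xi_i)\Big|\le CM^2n^{2/3}\{\log(r|\cS|)\}^{1/3}=C\Lambda^{2/3}
\end{equation}
for any fixed family of at most $(r+1)|\cS|$ vectors $u$ with $\|u\|_\infty\le M^2$. In particular, $\Ee\max_\E\sum_i\eta_i(\E)^2\eps_i^2\le1+C\Lambda^{2/3}$. Symmetrization and the maximal inequality for Rademacher sums then yield
\begin{equation}\label{eq:T}
\kappa\,\Ee(1+|T|)\le\kappa+2\kappa\sqrt{2\log(2|\cS|)}\,(1+C\Lambda^{2/3})^{1/2}\le C(\Lambda+\Lambda^{4/3}).
\end{equation}

The main step is the following finite-sample bound. We do not smooth the maximum and minimum in $L$ and $U$. Their kinks all bend $g$ in the same direction, and exchangeability controls their total effect.

\begin{proposition}\label{prop:finite}
Let $d=\min\{T-L,\,U-T,\,1/(1+|T|)\}$. If $\Ee|\eps_i|^3\le\gamma$ and $M<\infty$, then for every $\delta>0$,
\[
\Delta\le C\big\{\Lambda^{2/3}+\kappa/\delta+\Ee\min(1,\delta/d)\big\}.
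\]
\end{proposition}

\begin{proof}
Let $\zeta(s)=\int_0^s\min\{1,(u/\delta-1)_+\}\,du$. Thus $\zeta'$ is $0$ on $[0,\delta]$, is $1$ on $[2\delta,\infty)$, and is $1/\delta$-Lipschitz. For each model put $G=\zeta(g)$ and $\Gamma=\zeta'(g)D$. Both vanish wherever that model is not selected.

\emph{Step 1: a one-sided Taylor bound.} We claim that for all $z$, $h$ and $i$,
\begin{equation}\label{eq:semi}
G(z+he_i)\le G(z)+h\Gamma_i(z)+CM^2h^2/\delta .
\end{equation}
Put $z'=z+he_i$. The Lipschitz bounds on $\zeta'$ and $g$ give
\[
G(z')\le G(z)+\zeta'(g(z))\{g(z')-g(z)\}+8M^2h^2/\delta .
\]
This proves the claim if $g(z)\le\delta$. If $g(z)>\delta$, it suffices to show that
\[
g(z')-g(z)-hD_i(z)\le CM^2h^2/\delta .
\]
For $M|h|>\delta/4$ the left side is at most $8M|h|\le32M^2h^2/\delta$. For $M|h|\le\delta/4$ we have $g(z')>0$, so $g(z')\le\beta_z(z')$. Since $1+|x|\le3/\delta$ by \eqref{eq:mills}, the last part of Lemma~\ref{lem:g} applies and gives the bound.

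\emph{Step 2: the cost of the cutoff.} On $K$,
\[
c-(\eta^T\Gamma-xG)=c\{1-\zeta'(g)\}-x\{g\zeta'(g)-\zeta(g)\}.
\]
Evaluate this at $\eps$ for the selected model. By \eqref{eq:window}, $g\ge|c|d/e$. The first term is therefore at most $|c|\one\{g\le2\delta\}\le\min(1,2e\delta/d)$ in absolute value. Since $0\le g\zeta'(g)-\zeta(g)\le\min(g,2\delta)$, the second is at most $\min(1,2\delta/d)$ in absolute value. So \eqref{eq:target} is at most
\begin{equation}\label{eq:reduced}
C\,\Ee\min(1,\delta/d)+\sum_\E\Big|\sum_i\eta_i(\E)\,\Ee\big[\Gamma_{\E,i}(\eps)-\eps_iG_\E(\eps)\big]\Big| .
\end{equation}

\emph{Step 3: resampling.} Let $\eps'$ be an independent copy of $\eps$, and put $h_i=\eps_i'-\eps_i$ and $\eps^i=\eps+h_ie_i$. The pair $(\eps,\eps^i)$ is exchangeable. Define
\[
R_{\E,i}=G_\E(\eps)+h_i\Gamma_{\E,i}(\eps)-G_\E(\eps^i).
\]
We have $\Ee[h_i\{G_\E(\eps^i)-G_\E(\eps)\}]=2\Ee[\eps_iG_\E(\eps)]$ and $\Ee[h_i^2\mid\eps]=1+\eps_i^2$. Hence
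\begin{equation}\label{eq:two}
\Ee\big[\Gamma_{\E,i}(\eps)-\eps_iG_\E(\eps)\big]=\tfrac12\Ee\big[(1-\eps_i^2)\Gamma_{\E,i}(\eps)\big]+\tfrac12\Ee[h_iR_{\E,i}] .
\end{equation}
Only the selected model can have $\Gamma_\E(\eps)\ne0$, and this vector is a combination of two members of $W(\E)$ with coefficients bounded by $2$. Apply \eqref{eq:max} to the vectors $(\eta_i(\E)w_i)_i$, for $w\in W(\E)$ and $\E\in\cS$. It shows that the first term of \eqref{eq:two} contributes at most $C\Lambda^{2/3}$ to \eqref{eq:reduced}.

For the second term, \eqref{eq:semi} gives $R_{\E,i}\ge-CM^2h_i^2/\delta$. Also $R_{\E,i}=0$ unless $\E$ is $\E^*(\eps)$ or $\E^*(\eps^i)$. Therefore
\[
\sum_\E|R_{\E,i}|\le\sum_\E R_{\E,i}+CM^2h_i^2/\delta .
\]
Exchangeability gives $\Ee[|h_i|\{G_\E(\eps)-G_\E(\eps^i)\}]=0$, so
\[
\Ee[|h_i|R_{\E,i}]=\Ee[\xi_i\Gamma_{\E,i}(\eps)],\qquad \xi_i=\Ee\big[h_i|h_i|\,\big|\,\eps_i\big].
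\]
Here $\Ee\xi_i=0$ and $|\xi_i|\le1+\eps_i^2$. Using \eqref{eq:max} for the vectors $Mw$, together with $\Ee|h_i|^3\le8\gamma$, we obtain
\[
M\sum_{\E,i}\Ee|h_iR_{\E,i}|\le M\,\Ee\sum_i\xi_i\Gamma_{\E^*,i}(\eps)+CnM^3/\delta\le C\Lambda^{2/3}+C\kappa/\delta .
\]
Since $|\eta_i(\E)|\le M$, this bounds the remaining contribution to \eqref{eq:reduced}.
\end{proof}

We now turn to the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\emph{Sufficiency of (a).} By (a) and \eqref{eq:T}, $\kappa/d\to0$ in probability. Proposition~\ref{prop:finite} with $\delta=s\kappa$ gives $\limsup\Delta\le C/s$ for every fixed $s>0$. So $\Delta\to0$.

\emph{Necessity of (a).} Fix $s>0$. On the event $T-L\le s\kappa\le1/(1+|T|)$, \eqref{eq:window} gives
\[
F\le\frac{e^2s\kappa}{\min\{U-T,\,1/(1+|T|)\}} .
\]
On this event $U-T\ge U-L-s\kappa$. By the hypothesis on $U-L$ and \eqref{eq:T}, it follows that $\Pp(T-L\le s\kappa)\le\Pp(F\le t)+o(1)$ for every $t>0$. If $F$ converges to $\unif(0,1)$, the left side tends to $0$. Replacing $\eta$ by $-\eta$ handles $U-T$.

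\emph{Condition (b) implies (a).} We move $\eps$ by about $s\eta$ while changing its law by only a bounded factor. Mass near the boundary then produces comparable mass at each of many distances $s$ from it.

Put $s_0=(\delta\kappa\log r)^{1/2}$, so that $s_0/\delta\to0$ and $\kappa\log r/s_0\to0$. Fix $s\in[s_0,\delta/2]$, and let $\nu_i$ be the law of $\eps_i$. For each model $\E$, with $\eta=\eta(\E)$, construct $\eps^\E$ from $\eps$ as follows. Independently for each $i$, a coordinate equal to $u$ jumps to $u'$ with probability
\[
s\{\eta_i(u'-u)\}_+\,\one\{|u'-u|\le1/M\}\,\nu_i(du')\le\nu_i(du'),
\]
and otherwise stays at $u$. Counting jumps into and out of $u$, we find that $\eps^\E_i$ has $\nu_i$-density
\[
1+s\eta_i\,\Ee\big[(u-\eps_i)\one\{|u-\eps_i|\le1/M\}\big]\le\exp\big(s\eta_iu+M^3\Ee|u-\eps_i|^3\big).
\]
Thus the density of $\eps^\E$ with respect to the law of $\eps$ is at most
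\begin{equation}\label{eq:tilt}
\exp\{s\eta^Tz+V(z)\},\qquad V(z)=M^3\sum_i\int|z_i-u|^3\,\nu_i(du).
\end{equation}

Let $Z=\eps^{\E^*}-\eps$. Because the jump law is dominated by $\nu_i$, we have $\Ee V(\eps+Z)\le16\gamma\kappa$. Given $\eps$, the $Z_i$ are independent, and with $\eta=\eta(\E^*)$,
\[
\Ee[Z_i\mid\eps]=s\eta_i\tau_i^\pm(\eps_i),\qquad
\tau_i^\pm(u)=\int_{|u'-u|\le1/M}(u'-u)_\pm^2\,\nu_i(du').
\]
The sign here is that of $\eta_i$. We have
\[
0\le\tau_i^\pm(u)\le1+u^2,\qquad |\Ee\tau_i^\pm(\eps_i)-1|\le4\gamma M,\qquad \Ee Z_i^2\le8\gamma sM .
\]
Apply \eqref{eq:max} to the conditional means, separately for the two signs. Apply Lemma~\ref{lem:max} with $q=2$, conditionally on $\eps$, to the fluctuations. The result is
\[
\frac1s\,\Ee\max_{w\in W(\E^*)}|w^TZ-s\,w^T\eta|\le Ca_n,\qquad
a_n=\Lambda^{2/3}+\kappa+\sqrt{\kappa\log r/s_0}\to0 .
\]
So, outside an event of probability $Ca_n$, this maximum is at most $s/8$ and $V(\eps+Z)\le1$. The move then increases $\eta^T\eps$ by between $7s/8$ and $9s/8$, and it changes each $\ell_j$ by at most $s/8$.

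Let
\[
\Omega=\{T-L\le s_0/4,\ U-L\ge\delta,\ T\le1+1/\delta\}.
\]
On $\Omega\cap\{\E^*=\E\}$, outside the exceptional event, $\eps^\E$ lies in
\[
O_\E=\big\{z\in\operatorname{int}K_\E:\ 3s/4\le\eta^Tz-L(z)\le3s/2,\ \ s\eta^Tz+V(z)\le3\big\}.
\]
By \eqref{eq:tilt}, $\Pp(\eps^\E\in O_\E)\le e^3\,\Pp(\eps\in O_\E)$. Summing over models,
\[
\Pp(\Omega)\le e^3\,\Pp(3s/4\le T-L\le3s/2)+Ca_n .
\]
Take $s=s_0,3s_0,9s_0,\dots$ up to $\delta/2$. The intervals $[3s/4,3s/2]$ are disjoint and their number tends to infinity, so averaging gives $\Pp(\Omega)\to0$.

Finally, if $T-L\le1$, then $T\le1+\min(|L|,|U|)$. By (b), it follows that $\Pp(T-L\le s_0/4)\to0$. Replacing $\eta$ by $-\eta$ gives the same for $U-T$. Since $s_0/\kappa\to\infty$, (a) holds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:density}}

\begin{proof}
Let $f$ be the density. Where $f>0$, define its Stein kernel $\tau(u)=f(u)^{-1}\int_u^\infty vf(v)\,dv$. Then $\tau\ge0$ and $\Ee\tau(\eps_i)=1$. As $g$ is Lipschitz, integration by parts gives $\Ee[\eps_ig(\eps)]=\Ee[\tau(\eps_i)\partial_ig(\eps)]$.

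At an interior point $z$ of $K$, the function $\beta_z-g$ has a local minimum. Hence $\nabla g=D$ almost everywhere, and by \eqref{eq:stein},
\[
\Ee[c\one_K(\eps)]=\Ee\sum_i\eta_iD_i(\eps)\{1-\tau(\eps_i)\}.
\]
Sum the absolute values over the models, and use the form of $D$ in Lemma~\ref{lem:g}. For $R>0$, apply Lemma~\ref{lem:max} with $q=2$ to $\tau\one\{\tau\le R\}$, and with $q=1$ to $\tau\one\{\tau>R\}$. This gives
\[
\Delta\le CnM^2\Big\{R\sqrt{\log(r|\cS|)/n}+\Ee\big[\tau(\eps_1)\one\{\tau(\eps_1)>R\}\big]\Big\}.
\]
Let $n\to\infty$, and then $R\to\infty$.
\end{proof}

\subsection{An entropy inequality for convex partitions}

Theorem~\ref{thm:smooth} rests on the following fact. In a convex partition of low entropy, the probability of each cell depends almost affinely on each coordinate.

\begin{lemma}\label{lem:partition}
Under Assumption~\ref{A:smooth}, let $\psi$ satisfy $\Ee\psi(\eps_1)=\Ee[\eps_1\psi(\eps_1)]=0$ and $\Ee e^{a'|\psi(\eps_1)|}<\infty$ for some $a'>0$. Let $P_1,\dots,P_N$ be convex Borel sets that partition $\R^n$ up to null sets, and let $\Pi$ be the index of the set containing $\eps$. Then
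\[
\sum_{k=1}^N\sum_{i=1}^n\big|\Ee[\psi(\eps_i)\one_{P_k}(\eps)]\big|\le C\,H(\Pi),
\]
where $C$ depends only on $f$ and $\psi$.
\end{lemma}

We first prove a one-dimensional statement. Write $\Ee_0$ for integration against $f_0$, and put $\psi_0=\psi f/f_0$. Under $f_0$, the function $\psi_0$ is orthogonal to all affine functions, and both $|\psi_0(x)|$ and $|x|$ have a finite exponential moment.

\begin{lemma}\label{lem:onedim}
Let $q_1,\dots,q_N\ge0$ be log-concave functions on $\R$ with $\sum_kq_k=1$ almost everywhere. Then
\[
\sum_k|\Ee_0[\psi_0q_k]|\le CJ,\qquad J=\sum_k\Ee_0\Big[q_k\log\frac{q_k}{\Ee_0q_k}\Big],
\]
where $C$ depends only on $f_0$ and $\psi_0$.
\end{lemma}

\begin{proof}
Put $\pi_k=\Ee_0q_k$ and discard the indices with $\pi_k=0$. Let $u_k=q_k/\pi_k$ and $J_k=\Ee_0[u_k\log u_k]\ge0$, so that $J=\sum_k\pi_kJ_k$. Let $w=1+|\psi_0|$. We construct affine functions $a_k$ such that
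\begin{equation}\label{eq:oneside}
\Ee_0[w(q_k-a_k)_+]\le C\pi_kJ_k .
\end{equation}
Fix a sufficiently small constant $J_*>0$.

If $J_k>J_*$, take $a_k=0$. For a small fixed $s>0$, the entropy inequality gives $s\,\Ee_0[wu_k]\le J_k+\log\Ee_0e^{sw}\le CJ_k$, which is \eqref{eq:oneside}.

Suppose $J_k\le J_*$. Pinsker's inequality gives $\Ee_0|u_k-1|\le\sqrt{2J_k}$, and $f_0$ is bounded below on $[-4,4]$. So each of the intervals $[-4,-3]$, $[-2,-1]$, $[1,2]$ and $[3,4]$ contains a point at which $|\log u_k|\le C\sqrt{J_k}$, with $C$ independent of $J_*$. The concave function $\log u_k$ is therefore finite and continuous near $0$. Let $b_k$ be a supergradient at $0$. Comparison with the chord through the two left points and the chord through the two right points gives
\[
|b_k|\le C\sqrt{J_k},\qquad \log u_k(0)\le C\sqrt{J_k}.
\]
Take $a_k(x)=q_k(0)(1+b_kx)$. Since $q_k(x)\le q_k(0)e^{b_kx}$,
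\[
q_k(x)-a_k(x)\le C\pi_kJ_k\,x^2e^{|b_kx|}.
\]
For $J_*$ small enough, $\Ee_0[wx^2e^{|b_kx|}]\le C$. This proves \eqref{eq:oneside}.

We now use $\sum_kq_k=1$ to make the bound two-sided. Almost everywhere,
\[
\sum_k(q_k-a_k)=1-\sum_ka_k=c_0+c_1x
\]
for constants $c_0$ and $c_1$. Here $c_0=1-\sum_{J_k\le J_*}q_k(0)\ge0$, by continuity of these $q_k$ at $0$. Hence $(c_1x)_+\le\sum_k(q_k-a_k)_+$, and integration gives $|c_1|\le CJ$. It follows that
\[
\sum_k\Ee_0[w|q_k-a_k|]=2\sum_k\Ee_0[w(q_k-a_k)_+]-\Ee_0[w(c_0+c_1x)]\le CJ .
\]
Since $\Ee_0[\psi_0a_k]=0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
Write $f=\pi f_0+(1-\pi)f_1$, where $\pi=1/(2Q)$ and $f_1$ is a density. Generate each $\eps_i$ from this mixture, and call $i$ free if it was drawn from $f_0$. Let $\omega_i$ record whether $i$ is free and, if it is not, the value of $\eps_i$. Define
\[
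q_{k,i}(x)=\Pp\big((\eps_1,\dots,\eps_{i-1},x,\eps_{i+1},\dots,\eps_n)\in P_k\ \big|\ \omega_j,\ j\ne i\big).
\]
Under this conditioning, each other coordinate is either fixed or has density $f_0$. Marginals of log-concave functions are log-concave \citep{prekopa}, so $q_{k,i}$ is log-concave. Almost surely, $\sum_kq_{k,i}=1$ almost everywhere. Moreover,
\[
\Ee[\psi(\eps_i)\one_{P_k}(\eps)]=\Ee\,\Ee_0[\psi_0q_{k,i}] .
\]

Let $J^{(i)}$ be the quantity $J$ of Lemma~\ref{lem:onedim} for the functions $(q_{k,i})_k$. It is the mutual information between $\Pi$ and $\eps_i$, given $(\omega_j)_{j\ne i}$ and given that $i$ is free. So the conditional mutual information satisfies $I(\Pi;\eps_i\mid\omega)=\pi\,\Ee J^{(i)}$. The $\eps_i$ are independent given $\omega$, and therefore
\[
\sum_iI(\Pi;\eps_i\mid\omega)\le I(\Pi;\eps\mid\omega)\le H(\Pi).
\]
Apply Lemma~\ref{lem:onedim} for each $i$ and sum.
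\end{proof}

\subsection{Proof of Theorem~\ref{thm:smooth}}\label{sec:pf3}

\begin{proof}
Let $\psi(x)=-f'(x)/f(x)-x$. Integration by parts gives $\Ee\psi(\eps_1)=\Ee[\eps_1\psi(\eps_1)]=0$, and $|\psi(\eps_1)|$ has a finite exponential moment. So Lemma~\ref{lem:partition} applies to $\psi$.

The joint density of $\eps$ lies in $W^{1,1}(\R^n)$, and both $g$ and $\partial_\eta g$ are bounded. We may thus integrate \eqref{eq:stein} by parts in the direction $\eta$, which gives
\begin{equation}\label{eq:score}
\Ee[c\one_K(\eps)]=\sum_i\eta_i\,\Ee[\psi(\eps_i)g(\eps)] .
\end{equation}
This identity does not require $M<\infty$.

\emph{Step 1: approximation of $g$.} We claim that for each $l\ge0$ there is a function $g_l$, vanishing outside $K$, with the following properties. It satisfies $|g-g_l|\le3\cdot2^{-l}$, and it is constant on each set of a partition of $K$ into at most $Cr8^l$ convex Borel sets.

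Take $g_0=0$. For $l\ge1$ put $s=2^{-l}$, and define, for $u,v\in[0,\infty]$,
\[
Y(x,u)=\int_0^ue^{xw-w^2/2}\,dw,\qquad \hat g(x,u,v)=\min\{(1-t)Y(x,u),\,tY(-x,v)\}.
\]
On $K$ we have $g=\hat g(x,x-L,U-x)$, and $\hat g$ obeys the bounds \eqref{eq:mills}. Since
\[
0\le\partial_xY(x,u)=xY(x,u)+1-e^{xu-u^2/2}\le1+|x|Y(x,u),
\]
the term that attains the minimum has $x$-derivative at most $2$ in absolute value. So $\hat g$ is $2$-Lipschitz in $x$.

On the two convex parts of $K$ where $|x|>1/s$, we have $g\le s$ and set $g_l=0$. Cut the rest of $K$ into $2/s^2$ slices, in each of which $x$ ranges over an interval of length $s$. In a slice whose interval has midpoint $x_0$, let $g_l$ be $\hat g(x_0,x-L,U-x)$ rounded down to a multiple of $s$. Then $|g-g_l|\le3s$.

The function $Y(\pm x_0,\cdot)$ is increasing, and $x-L$ and $U-x$ are minima of affine functions. So for each integer $j$, the subset $\{g_l\ge js\}$ of a slice is either empty or cut out of the slice by at most $r$ half-spaces. Classifying points by the first of these inequalities that fails at level $j+1$, we split $\{g_l=js\}$ into at most $r$ convex sets. There are at most $1+2/s$ values of $j$, and the claim follows.

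\emph{Step 2: summing over scales.} Write $g=\sum_{l\ge1}(g_l-g_{l-1})$. The $l$th term is at most $9\cdot2^{-l}$ in absolute value. It is constant on the common refinement of two partitions of $K$, which consists of at most $(Cr8^l)^2$ convex sets.

Taken over all models, these sets partition $\R^n$ up to null sets. The entropy of this partition is at most $H(\E^*)+2\log(Cr8^l)$. By \eqref{eq:score} and Lemma~\ref{lem:partition}, the models with $\|\eta(\E)\|_\infty\le m$ contribute to \eqref{eq:target} at most
\[
Cm\sum_{l\ge1}2^{-l}\big\{H(\E^*)+2\log(Cr8^l)\big\}\le Cm\{H(\E^*)+\log r\}.
\]
The other models contribute at most their total probability. This proves \eqref{eq:smooth}.

\emph{Step 3: removing $r$.} Polyhedra with empty interior have probability zero and may be discarded. The others still cover $\R^n$, since their union is closed and dense. Fix one of them, $K_\E$. For each other $K_{\E'}$, choose a closed half-space that contains $K_\E$ and whose interior misses $K_{\E'}$. The intersection of these half-spaces contains $K_\E$ and has its interior inside $K_\E$, so it equals $K_\E$. The pivot depends on the inequalities only through the set $K_\E$. We may therefore take $r\le2|\cS|$ in \eqref{eq:smooth}, which proves the last assertion.
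\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
(i) Let $\xi=(\eps_1,\eps_2,\eps_3)$ and $S=\eps_1+\eps_2+\eps_3$. A theorem of \citet{klr} states that, for independent and identically distributed centered variables, $\Ee[S\mid\eps_1-\eps_2,\eps_1-\eps_3]=0$ only if their law is normal. A finite signed measure on the plane is determined by its values on half-planes. So there are a nonzero $a\in\R^3$ orthogonal to $(1,1,1)$ and a number $b$ such that
\[
m_0=2\,\Ee[S\one\{a^T\xi\le b\}]\ne0 .
\]

Take $k_0\ge6$, so that $3k\le n$, and split the first $3k$ coordinates into triples $\xi^1,\dots,\xi^k$. Select the signs $s_j=2\cdot\one\{a^T\xi^j\le b\}-1$. Let $\eta$ equal $s_j/\sqrt n$ on the $j$th triple and $1/\sqrt n$ on the remaining coordinates. All constraints are orthogonal to $\eta$, so $F=\Phi(T)$.

Now $\sqrt n\,T$ is a sum of independent terms with bounded third moments. Its mean is $km_0$ and its variance is $n-km_0^2\ge n/2$, since $m_0^2\le3$. The Berry--Esseen theorem gives
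\[
\Delta\ge|\Pp(T\le0)-\tfrac12|\ge(2ck-C)/\sqrt n
\]
for constants $c,C>0$ depending on the law. It remains to take $k_0\ge C/c$.

(ii) Use only the first $k=\lfloor cn/2\rfloor$ coordinates, and let $\eta=(1,\dots,1)/\sqrt k$ on them for every model. For each $s\in\{-1,1\}^k$ whose average satisfies $|\bar s|\le1/2$, define $w_s$ by
\[
w_{s,i}=\{1-3(s_i-\bar s)\}/\sqrt k .
\]
Then $w_s^T\eta=1$ and $\|w_s\|_\infty\le6/\sqrt k$. Also $w_{s,i}s_i<0$, so $s$ minimizes $w_s^Tz$ over the cube $\{-1,1\}^k$.

Let one model correspond to
\[
K=\{z:w_s^T(z-s)+n^{-1/4}\ge0\text{ for all such }s\},
\]
and split the complement according to the first violated inequality. Then $M=O(n^{-1/2})$, and $r|\cS|\le2^k(2^k+1)\le e^{cn}$ for large $n$. The set $K$ contains the cube, so it is always selected and $U=\infty$. With probability tending to one, $(\eps_1,\dots,\eps_k)$ is one of the vectors $s$, and then $T-L=n^{-1/4}$. So (a) holds. But $T=O_p(1)$, and hence $F\to0$ in probability.

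(iii) Fix an integer $k\ge1$. Let $\eta=(1,\dots,1)/\sqrt n$ and $\delta=k/\sqrt n$. Select the interval $[j\delta,(j+1)\delta)$, $|j|\le n$, that contains $\eta^Tz$, with the two remaining half-lines as further models. Then $M=2/\sqrt n$, $r=2$ and $\Lambda\to0$, and both probabilities in (b) tend to zero. Also $\kappa\delta^{-1}\log r=8(\log2)/k\le c$ for large $k$. However, $F-(T-L)/\delta\to0$ in probability, and $(T-L)/\delta$ is a multiple of $1/k$.

(iv) Let $b=\sqrt3-1/n$. Select the signs $s_i$ of $\eps_i-b$, and let $\eta=s/\sqrt n$. Each $s_i$ is positive with probability $O(1/n)$, so $H(\E^*)=O(\log n)$ and $T=O_p(1)$. Here $r=n$, $U=\infty$ and $T-L=\sqrt n\min_i|\eps_i-b|=O_p(n^{-1/2})$. So $F\to0$ in probability.
\end{proof}

\section{Discussion}\label{sec:discussion}

For contrasts with entries of order $n^{-1/2}$, the pivot has two thresholds. Procedures with small influence can have log-complexity up to $o(n)$, and arbitrary affine procedures with smooth errors up to $o(\sqrt n)$. We leave the following questions open.
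\begin{enumerate}
\item \emph{Rough errors with $M=\infty$.} Our theorems do not cover the LASSO with discrete or heavy-tailed errors. By Theorem~\ref{thm:lower}(iv), a general result for rough errors must restrict the inequalities in some way.
\item \emph{Finer lower bounds.} We have not shown that the factor $\log r$ in Theorem~\ref{thm:general}(b) is necessary, nor that the LASSO itself attains the rate in Corollary~\ref{cor:lasso}.
\item \emph{Other forms of conditioning.} The quantity $\Delta$ averages over models, so it says nothing about a single model whose probability is smaller than $\Delta$. We also do not treat conditioning on a union of polyhedra, or unknown variances.
\end{enumerate}

\appendix

\section{Proofs of Lemmas~\ref{lem:g} and~\ref{lem:max}}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:g}]
Regard $\beta=c\{\Phi(x)-\Phi(\ell)\}/\phi(x)$ as a function of two real variables $x$ and $\ell$. If $\ell$ is infinite, read $\phi(\ell)$, $\nabla\ell$ and all $\ell$-derivatives as zero. The partial derivatives are
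\[
\partial_x\beta=c+x\beta,\qquad \partial_\ell\beta=-c\,\phi(\ell)/\phi(x),
\]
\[
\partial_x^2\beta=\beta+x\,\partial_x\beta,\qquad \partial_x\partial_\ell\beta=x\,\partial_\ell\beta,\qquad \partial_\ell^2\beta=-\ell\,\partial_\ell\beta .
\]

At the point $(x,\ell)$ corresponding to $z$ we have $\beta=g(z)$, so $|\partial_x\beta|\le2$ by \eqref{eq:mills}. If $|\ell|\ge|x|$, then $|\partial_\ell\beta|\le1$. Otherwise
\[
\phi(\ell)-\phi(x)=\int_\ell^xu\phi(u)\,du\le|x|\,|\Phi(x)-\Phi(\ell)|,
\]
so $|\partial_\ell\beta|\le1+|x|g\le2$. Together with $\eta^T\nabla\ell=0$, this proves the assertions about $D$.

No $\alpha_j$ vanishes, so the minimum in \eqref{eq:g} is negative outside $K$, and $g$ is continuous on $\R^n$. At $z\in K$, the bound $g\le\max(\beta_z,0)$ shows that the upper Dini derivatives of $g$ in the directions $\pm e_i$ are at most $4M$. Outside $K$ they vanish. This gives the Lipschitz bound.

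For the last assertion, let $\theta=1/(1+|x|)$, and suppose $|x'-x|\le\theta$ and $|\ell'-\ell|\le\theta$. If $|\ell'|\ge|x|$, then $\phi(\ell')\le\phi(x)$. Otherwise $\phi(\ell')\le e\phi(\ell)$ by \eqref{eq:window}. In both cases $|c|\phi(\ell')\le2e\phi(x)$. Integrating this bound, and using \eqref{eq:window} and $g\le3\theta$, we get $|\beta(x',\ell')|\le C\theta$.

It follows that at $(x',\ell')$ both first derivatives are bounded by $C$, while $\partial_x^2\beta$ and $\partial_x\partial_\ell\beta$ are bounded by $C/\theta$. The same bound holds for $\partial_\ell^2\beta$. This is immediate if $|\ell'|\le1/\theta$. Otherwise $|\ell'|\phi(\ell')\le\phi(x)/\theta$, since $u\phi(u)$ decreases on $[1,\infty)$. A step $he_i$ changes each of $x$ and $\ell$ by at most $M|h|\le\theta$, so Taylor's formula completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
This is a truncated form of the symmetrization proof of Nemirovski's inequality; see \citet{nem}. Let $S=\sum_i\Ee|\xi_i|^q$. By symmetrization, the left side is at most $2\,\Ee\max_j|\sum_i\sigma_iu_{ji}\xi_i|$, where the $\sigma_i$ are independent random signs. Split the sum according to whether $|\xi_i|>R$. The large terms contribute at most $SR^{1-q}$ to this expectation. By the maximal inequality for Rademacher sums and Jensen's inequality, the others contribute at most $(2SR^{2-q}\log2N)^{1/2}$. Take $R=(S/\log2N)^{1/q}$, and note that $2(1+\sqrt2)<5$.
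\end{proof}

\section{Proofs for the examples}\label{app:examples}

\subsection{Proof of Corollary~\ref{cor:lasso}}

\begin{proof}
For columns in general position, the LASSO solution is unique and $X_E$ has full column rank \citep{unique}. The optimality conditions describe each model $(E,z_E)$ by at most $2p$ affine inequalities \citep{lee}, so $r\le2p$. There are at most $(2p)^j$ models with $|E|=j$. Conditioning on $|E|$ therefore gives
\[
H(\E^*)\le\log(p+1)+k\log(2p).
\]
The first bound now follows from \eqref{eq:smooth}.

If $\rho|E|\le1/2$, the Neumann series gives $\|(X_E^TX_E)^{-1}e_j\|_1\le2$. The vector $X_E(X_E^TX_E)^{-1}e_j$ then has entries bounded by $2B$. Its length is at least $1$, since its inner product with $x_j$ is $1$. So $\|\eta\|_\infty\le2B$ on this event. Take $m=2B$, and note that $\Pp(\rho|E|>1/2)\le2\rho k$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:cov}}

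\begin{proof}
Model $k$ has $\eta=v_k$ and constraints $(v_l-v_k)^Tz\le0$ for $l\ne k$. Here $\alpha_l=v_l^Tv_k-1$ lies in $[-2,-(1-\rho)]$. Thus $T=\lambda_1$, $L=\lambda_2$, $U=\infty$, and the statistic is $1-F$. Also $M=O(n^{-1/2})$ and $r,|\cS|\le2p$, so $\Lambda\to0$.

Let $d_0$ be the gap between the two largest values of $v_k^T\eps$. Then $T-L\ge d_0/2$. To verify condition (a) of Theorem~\ref{thm:general}, it suffices to prove
\begin{equation}\label{eq:gap}
\Pp(d_0\le\delta)\le C\delta\sqrt{\log p}\qquad\text{for all }\delta\ge B .
\end{equation}

We use the smoothed maximum, as in \citet{chat05}, and a discrete form of the integration by parts that bounds overlaps in spin glasses. Let $\Psi(z)=\delta\log\sum_k\exp(v_k^Tz/\delta)$, and let $\pi_k(z)$ be the probabilities proportional to $\exp(v_k^Tz/\delta)$. Then $\partial_i^2\Psi=V_i/\delta$, where $V_i(z)$ is the variance of $v_{ki}$ when $k$ has law $\pi(z)$. A step $he_i$ with $|h|\le1$ multiplies each $\pi_k$ by at least $e^{-2}$. With convexity, this gives, for all $h$,
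\[
\Psi(z+he_i)-\Psi(z)-h\,\partial_i\Psi(z)\ge\frac{\min(h^2,1)}{2e^2\delta}\,V_i(z).
\]

Put $z=\eps$ and $h=\eps_i'-\eps_i$, with $\eps'$ an independent copy. The left side has mean $\Ee[\eps_i\partial_i\Psi(\eps)]$. Since the error law is not degenerate, $\inf_u\Ee\min\{(\eps_i'-u)^2,1\}>0$. Summing over $i$ and using Lemma~\ref{lem:max} with $q=2$,
\[
\Ee\sum_iV_i(\eps)\le C\delta\,\Ee\sum_k\pi_k(\eps)\,v_k^T\eps\le C\delta\,\Ee\max_kv_k^T\eps\le C\delta\sqrt{\log p}.
\]
On the other hand,
\[
\sum_iV_i=\sum_{k\ne l}\pi_k\pi_l(1-v_k^Tv_l)\ge(1-\rho)(1-\max_k\pi_k),
\]
and $\max_k\pi_k\le1/(1+e^{-1})$ when $d_0\le\delta$. This proves \eqref{eq:gap}, and with it the convergence.

For the negative statement, note that the null errors in logistic regression are Rademacher. Draw the entries of $X$ independently and uniformly from $\{\pm n^{-1/2}\}$. Hoeffding's inequality gives $\Pp(\rho>1/2)\le p^2e^{-n/8}\to0$. By Cram\'er's theorem there is $c'>0$ such that $\Pp(x_j^T\eps\ge c'\sqrt n\mid\eps)\ge e^{-cn/2}$ for large $n$. The columns are independent, so $\Pp(\lambda_1\ge c'\sqrt n)\to1$. Hence there are deterministic designs with $\rho\le1/2$ for which this last limit holds.

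For such a design, $d_0$ is a multiple of $2n^{-1/2}$. If $d_0=0$, the statistic equals $1$. Otherwise $\lambda_2\le\lambda_1-n^{-1/2}$. The normal hazard rate at $u$ exceeds $u$, so the statistic is then at most $\exp\{-n^{-1/2}(\lambda_1-n^{-1/2})\}$. With probability tending to one it therefore avoids the interval $(e^{-c'/2},1)$, and it cannot converge to $\unif(0,1)$.
\end{proof}

\end{document}
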